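\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{mainth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The coarse classification of abelian groups: a short proof]{A short proof of the coarse classification\\ of countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Banakh, Higes and Zarichnyi that two countable abelian (or locally finite-by-abelian) groups are coarsely equivalent if and only if they have the same torsion-free rank and are both finitely generated or both not. An integer-part formula splits such a group into a free abelian factor and an ultrametric factor. Any two infinite ultrametric factors are then shown to be coarsely equivalent by reading them off the even and the odd levels of a single tree.
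\end{abstract}

\maketitle

\section*{Introduction and main results}

Every countable group carries a left-invariant metric with finite balls, and the large scale geometry of the group does not depend on the choice of this metric \cite{Smith}. For a finitely generated abelian group $G$ that geometry is the geometry of $\IZ^{r}$, where $r=r_0(G)$ is the \emph{torsion-free rank}, the supremum of all $n$ such that $\IZ^n$ embeds in $G$. Without finite generation the problem is harder. Even the comparison of $\bigoplus_{\w}\IZ/2\IZ$ with $\bigoplus_\w\IZ/3\IZ$ was an open question \cite[\S5]{BDHM} until the work of Banakh and Zarichnyi \cite{BZ}.

Let us fix the terminology. A map of metric spaces is \emph{bornologous} if it takes every family of pairs at bounded distance to a family of pairs at bounded distance. A bornologous map $f:X\to Y$ is a \emph{coarse equivalence} if there is a bornologous $g:Y\to X$ with $gf$ and $fg$ at bounded distance from the identity maps.

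Two invariants of coarse equivalence enter the classification. The \emph{asymptotic dimension} $\asdim(X)$ is the least $n$ (or $\infty$) with the following property: for every $D$, the space $X$ has a uniformly bounded cover $\U_0\cup\dots\cup\U_n$ in which distinct members of the same $\U_j$ are at distance at least $D$. The space $X$ is \emph{large scale connected} if, for some $\e$, any two points are joined by a finite chain with steps of length at most $\e$.

A group is \emph{locally finite-by-abelian} if each of its finitely generated subgroups has a finite normal subgroup with abelian quotient, that is, has finite commutator subgroup. Abelian groups and locally finite groups are examples. Our aim is a new proof of the following result of Banakh, Higes and Zarichnyi \cite[Theorem~1 and Corollary~2]{BHZ}.

\begin{mainth}\label{t1}
Let $G$ and $H$ be countable abelian groups or, more generally, countable locally finite-by-abelian groups. The following are equivalent:
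\begin{enumerate}
\item $G$ and $H$ are coarsely equivalent;
\item $\asdim(G)=\asdim(H)$, and $G$ is large scale connected if and only if $H$ is;
\item $r_0(G)=r_0(H)$, and $G$ is finitely generated if and only if $H$ is.
\end{enumerate}
\end{mainth}

We obtain it from a description of the models, which is also due to \cite{BHZ}.

\begin{mainth}\label{t2}
A countable locally finite-by-abelian group $G$ with $r=r_0(G)\le\infty$ admits a bijective coarse equivalence onto $\IZ^r\times A$, where $A$ is a direct sum of finite cyclic groups. It is coarsely equivalent to $\IZ^r$ if it is finitely generated, and to $\IZ^r\times(\IQ/\IZ)$ otherwise.
\end{mainth}

The known proofs have two stages, and so does ours. The first stage splits off $\IZ^r$. Higes \cite{Higes} did this for abelian groups of finite rank, treating odd and even torsion separately. The proof in \cite{BHZ} uses invariant metrics on coset spaces, a recursively built bornologous section and a calculus of quasi-centralizers; the classification in infinite rank then needs one more argument. Banakh, Cencelj, Repov\v s and Zarichnyi \cite{BCRZ} gave a recursive splitting for shift-homogeneous metric spaces. We replace these constructions by the formula
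$$x\mapsto\big(\lfloor\varphi(x)\rfloor,\,xF\big),$$
where $\varphi$ is the natural homomorphism to $\IQ^r$ and $F$ is a copy of $\IZ^r$ in the group. It works in every rank. It is modelled on the classical cocompact embedding of $\IZ[1/p]$ in $\IR\times\IQ_p$, and a map of this kind was used for the group $\IZ[1/2]$ in \cite{Higes}.

The second stage shows that the remaining factor, if infinite, has only one possible coarse type. The papers \cite{Higes,BHZ,BCRZ} all quote this from Banakh and Zarichnyi \cite{BZ,BZ2}. We prove it here. The idea of distributing the blocks of a tower, level by level, into groups of controlled size comes from \cite[Lemma~2]{BZ}, which covers some inhomogeneous towers as well. There the sizes lie between two real sequences that must satisfy a system of inequalities. Our simplification is to treat the two spaces symmetrically and to allow just two consecutive sizes at each level. The only estimate left is that an interval of length $2$ contains two integers.

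The two stages occupy Sections~\ref{s1} and~\ref{s2}. Section~\ref{s3} is needed only for non-abelian groups, and the theorems are deduced in Section~\ref{s4}. Apart from elementary algebra, we quote only the following textbook facts \cite[Ch.~9]{Roe}, \cite[Ch.~2]{NY}: asymptotic dimension is a coarse invariant, it does not increase on passing to a subspace, and $\asdim(\IZ^n)=n$. They play no part in constructing the equivalences. The formula $\asdim(G)=r_0(G)$, proved for abelian groups by Dranishnikov and Smith \cite{DS}, comes out along the way.

\subsection*{Standard notations and conventions}
We write $\w=\{0,1,2,\dots\}$. For $r\in\w\cup\{\infty\}$, the groups $\IZ^r\subset\IQ^r$ are \emph{direct sums} of $r$ copies of $\IZ$ and $\IQ$, and $\lfloor\cdot\rfloor:\IQ^r\to\IZ^r$ is the coordinatewise integer part. Products of metric spaces carry the maximum metric.

Countable groups carry proper left-invariant metrics; for such groups properness means that balls are finite. Thus a family of pairs $(x,y)$ is at bounded distance exactly when the elements $x^{-1}y$ lie in a finite set.

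We shall use the following criterion, in which any section of $f$ serves as the map $g$ of the definition:
\begin{itemize}
\item[$(*)$] a surjection $f$ is a coarse equivalence provided that, on every family of pairs $(x,y)$, the distances $d(x,y)$ are bounded if and only if the distances $d(f(x),f(y))$ are bounded.
\end{itemize}

\section{The coarse classification of towers}\label{s1}

In this section we carry out the second stage. By a \emph{tower} with \emph{degrees} $a_1,a_2,\ldots\in\{1,2,\dots\}$ we mean a non-empty set $X$ with partitions $\PP_0,\PP_1,\dots$, the members of $\PP_i$ being called \emph{$i$-blocks}, such that
\begin{itemize}
\item the $0$-blocks are the singletons;
\item for $i\ge1$, each $i$-block is a union of exactly $a_i$ members of $\PP_{i-1}$;
\item any two points lie in a common block.
\end{itemize}
The distance $d(x,y)$ is the least $i$ such that $x$ and $y$ lie in a common $i$-block. A tower is infinite if and only if $\prod_i a_i=\infty$.

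For example, a subgroup $F$ of a countable group $G$ has \emph{locally finite index} if $G$ is the union of subgroups $F=H_0\subset H_1\subset\cdots$ with every $[H_i:F]$ finite. Once such a chain is fixed, the coset space $G/F$ is a tower with degrees $[H_i:H_{i-1}]$ and metric
$$d(xF,yF)=\min\{i:x^{-1}y\in H_i\}.$$
If $F$ is trivial, this is a proper left-invariant metric on $G$. So $\IQ/\IZ$ is a tower, and so is $\bigoplus_{i\ge1}\IZ/a_i\IZ$, with $H_i$ the sum of the first $i$ summands.

The next observation is well known; see \cite{BDHM,BZ}.

\begin{lemma}\label{digits}
Every tower with degrees $a_1,a_2,\dots$ is isometric to $\bigoplus_{i\ge1}\IZ/a_i\IZ$.
\end{lemma}

\begin{proof}
Fix a point $o$. Inside each $i$-block, label the $(i-1)$-blocks bijectively by $\IZ/a_i\IZ$, so that the blocks containing $o$ get the label $0$. Send $x$ to the sequence whose $i$-th term is the label of the $(i-1)$-block containing $x$. This is a bijection onto the finitely supported sequences. Two points share an $i$-block exactly when their sequences agree after the $i$-th term.
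\end{proof}

\begin{theorem}[Banakh, Zarichnyi]\label{towers}
Any two infinite towers $X,Y$ are coarsely equivalent.
\end{theorem}

\begin{proof}
Keeping only an infinite subsequence of the partitions, including $\PP_0$, does not change the coarse type of a tower, by $(*)$. It cuts the sequence of degrees into consecutive runs and replaces each run by its product. In an infinite tower we can make each of these products in turn as large as we wish.

Put $n_1=1$. Let $k\ge2$ and $m=n_{k-1}$. Take the next run of degrees, from $X$ if $k$ is even and from $Y$ if $k$ is odd, so long that its product $N_k$ is at least $2m(m+1)$. The interval $\big(\frac{N_k}{m+1},\frac{N_k}{m}\big]$ has length at least $2$, so it contains two consecutive integers $n_k$ and $n_k+1$. If $c$ is either of them, then $mc\le N_k<(m+1)c$, and therefore
\begin{equation}\label{sum}
N_k=m_1+\dots+m_c\quad\text{with } m_1=n_{k-1}\text{ and all }m_j\in\{n_{k-1},n_{k-1}+1\}.
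\end{equation}
We may now assume that $X$ has degrees $N_2,N_4,\dots$ and $Y$ has degrees $N_3,N_5,\dots$.

For $k\ge1$ and $c\in\{n_k,n_k+1\}$ we define a finite rooted tree $T_k(c)$. The tree $T_1(c)$ is a root with $c$ children. For $k\ge2$, fix a decomposition \eqref{sum} and join a new root to the roots of disjoint copies of $T_{k-1}(m_1),\dots,T_{k-1}(m_c)$. The new root has $c$ children and, for both values of $c$, exactly $N_k$ grandchildren.

Since $m_1=n_{k-1}$, we may identify $T_{k-1}(n_{k-1})$ with the first branch of $T_k(n_k)$. Let $T=\bigcup_k T_k(n_k)$. Give the leaves of $T$ level $0$, their parents level $1$, and so on, and let $L_k$ be the set of vertices of level $k$. Any two vertices have a common ancestor, and for $k\ge2$ every vertex in $L_k$ has exactly $N_k$ grandchildren.

Partition $L_0$ according to ancestors at the levels $0,2,4,\dots$, and $L_1$ according to ancestors at the levels $1,3,5,\dots$ (a vertex counts as its own ancestor). These are towers with degrees $N_2,N_4,\dots$ and $N_3,N_5,\dots$. By Lemma~\ref{digits} they are isometric to $X$ and $Y$. The parent map $p:L_0\to L_1$ is onto. If the lowest common ancestor of $x,y\in L_0$ has level $h$, then
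$$d(x,y)=\lceil h/2\rceil\quad\text{and}\quad d(p(x),p(y))=\lfloor h/2\rfloor .$$
So $p$ is a coarse equivalence by $(*)$.
\end{proof}

For the groups $\bigoplus_\w\IZ/2\IZ$ and $\bigoplus_\w\IZ/3\IZ$ one can start with $N_2=4$, $n_2=3$ and $N_3=27$, $n_3=7$. The decompositions \eqref{sum} are then $4=1+1+2=1+1+1+1$ and $27=1\cdot3+6\cdot4=5\cdot3+3\cdot4$.

\section{A factorization theorem}\label{s2}

We turn to the first stage. A \emph{frame of rank $r$} in a countable group $G$ is a pair $(F,\varphi)$, where $F$ is a subgroup of locally finite index and $\varphi:G\to\IQ^r$ is a homomorphism that maps $F$ isomorphically onto $\IZ^r$.

\begin{theorem}\label{split}
If $(F,\varphi)$ is a frame of rank $r$ in $G$, then
$$G\to\IZ^r\times(G/F),\qquad x\mapsto\big(\lfloor\varphi(x)\rfloor,\,xF\big),$$
is a bijective coarse equivalence.
\end{theorem}

\begin{proof}
Put $u(x)=\lfloor\varphi(x)\rfloor$. For $f\in F$ we have $u(xf)=u(x)+\varphi(f)$. Hence $u$ maps each coset $xF$ bijectively onto $\IZ^r$, and our map is a bijection.

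For each $s\in G$ the set $E_s=\{u(xs)-u(x):x\in G\}$ is finite. Indeed, each coordinate of $u(xs)-u(x)$ is the floor or the ceiling of the corresponding coordinate of $\varphi(s)$, and $\varphi(s)$ has finite support.

Let $(H_i)$ be the chain defining the metric on $G/F$. If $x^{-1}y$ lies in a finite set $S$, then $u(y)-u(x)$ lies in the finite set $\bigcup_{s\in S}E_s$, and $d(xF,yF)\le i$ for any $i$ with $S\subset H_i$.

Conversely, suppose that $u(y)-u(x)$ lies in a finite set $B$ and $d(xF,yF)\le i$. Fix a finite set $S$ with $H_i=SF$. Then $y=xsf$ for some $s\in S$ and $f\in F$, and
$$\varphi(f)=u(y)-u(xs)\in B-E_s .$$
As $\varphi$ is injective on $F$, this confines $x^{-1}y=sf$ to a finite set depending only on $B$ and $i$. Now apply $(*)$.
\end{proof}

We call a frame \emph{even} if $\varphi(G)\supset\frac12\IZ^r$. This condition makes $G/F$ infinite when $r=\infty$, and it is the reason why infinite rank needs no separate treatment.

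\begin{lemma}\label{abelian}
Every countable abelian group $G$ has an even frame of rank $r_0(G)$.
\end{lemma}

\begin{proof}
Let $\varphi:G\to G\otimes\IQ$ be the natural map; its kernel is the torsion subgroup. Choose $r=r_0(G)$ elements $g_j$ whose images form a basis. Let $F$ be generated by the elements $2g_j$, and identify $G\otimes\IQ$ with $\IQ^r$ by means of the basis $\varphi(2g_j)$. Then $\varphi$ maps $F$ isomorphically onto $\IZ^r$, and $\varphi(G)\supset\frac12\IZ^r$. The quotient $G/F$ is a countable torsion abelian group, hence the union of a chain of finite subgroups.
\end{proof}

\section{Locally finite-by-abelian groups}\label{s3}

To extend Lemma~\ref{abelian} we have to choose the generators of $F$ so that they commute. As in \cite[\S6]{BHZ}, we take them in the centers of larger and larger subgroups. A prime denotes the commutator subgroup.

\begin{lemma}\label{lfa}
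Every countable locally finite-by-abelian group $G$ has an even frame of rank $r_0(G)$.
\end{lemma}

\begin{proof}
Write $G=\{g_1,g_2,\dots\}$ and $G_n=\langle g_1,\dots,g_n\rangle$, with $G_0$ trivial. For $i\le n$, the conjugates of $g_i$ in $G_n$ lie in the finite set $g_iG_n'$. So the centralizers of $g_1,\dots,g_n$ have finite index in $G_n$, and so does their intersection, the center of $G_n$. Choose an even $k_n>0$ such that $z_n=g_n^{k_n}$ is central in $G_n$. The elements $z_n$ commute with each other.

Let $\varphi:G\to V=(G/G')\otimes\IQ$ be the natural map. Since $G'=\bigcup_nG_n'$ is a torsion group, so is $\ker\varphi$. Moreover $G_n\cap\ker\varphi$ is finite, because modulo $G_n'$ it is a torsion subgroup of a finitely generated abelian group.

Let $J$ be the set of all $n$ such that $\varphi(g_n)$ is not in the $\IQ$-span of $\varphi(G_{n-1})$, and let $r=|J|$. The vectors $\varphi(z_n)$, $n\in J$, form a basis of $V$, which we use to identify $V$ with $\IQ^r$. Then $\varphi$ maps the abelian group $F=\langle z_n:n\in J\rangle$ isomorphically onto $\IZ^r$, and $\varphi(G)\supset\frac12\IZ^r$ because each $k_n$ is even. Also $r=r_0(G)$, since $F\cong\IZ^r$ and $\varphi$ is injective on torsion-free subgroups.

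It remains to see that $F$ has locally finite index. The finitely generated group $\varphi(G_n)$ lies in the $\IQ$-span of $\varphi(F\cap G_n)$, and $G_n\cap\ker\varphi$ is finite. Hence $F\cap G_n$ has finite index in $G_n$. Each generator $z_j$ of $F$ either lies in $G_n$ or centralizes it, so $H_n=G_nF$ is a subgroup. The chain $(H_n)$ starts at $F$ and exhausts $G$, and $[H_n:F]=[G_n:F\cap G_n]$ is finite.
\end{proof}

Frames exist in no other groups. If $(F,\varphi)$ is a frame in $G$ and $K\subset G$ is a finitely generated subgroup, then $K\cap\ker\varphi$ meets the finite index subgroup $K\cap F$ of $K$ trivially. So it is finite, and $K$ is finite-by-abelian.

\section{The proof of Theorems~\ref{t1} and~\ref{t2}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{abelian} or Lemma~\ref{lfa}, the group $G$ has an even frame $(F,\varphi)$ of rank $r=r_0(G)$. Theorem~\ref{split} gives a bijective coarse equivalence of $G$ onto $\IZ^r\times(G/F)$. By Lemma~\ref{digits}, the tower $G/F$ is isometric to a direct sum of finite cyclic groups. This proves the first assertion.

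If $G$ is finitely generated, then $G=H_i$ for some $i$. So $G/F$ is finite, and $G$ is coarsely equivalent to $\IZ^r$.

If $G$ is not finitely generated, then $G/F$ is infinite. For $r<\infty$ this holds because $F$ is finitely generated. For $r=\infty$ it holds because $G/F$ maps onto $\varphi(G)/\IZ^r\supset(\frac12\IZ^r)/\IZ^r$. By Theorem~\ref{towers}, $G/F$ is coarsely equivalent to $\IQ/\IZ$, and hence $G$ is coarsely equivalent to $\IZ^r\times(\IQ/\IZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The implication $(3)\Rightarrow(1)$ follows from Theorem~\ref{t2}, and $(1)\Rightarrow(2)$ holds because both properties in (2) are coarse invariants. For $(2)\Rightarrow(3)$ we identify these two invariants.

The points of $G$ joined to the identity by chains with steps at most $\e$ form the subgroup generated by the $\e$-ball at the identity. These balls are finite and exhaust $G$. So $G$ is large scale connected if and only if it is finitely generated.

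Next, $G$ is coarsely equivalent to $\IZ^r\times X$, where $r=r_0(G)$ and $X$ is a tower. This product contains $\IZ^n$ for every finite $n\le r$, so $\asdim(G)\ge r$. Suppose that $r<\infty$, and let $D$ be given. Take a cover $\U_0\cup\dots\cup\U_r$ of $\IZ^r$ as in the definition of asymptotic dimension, and an integer $i\ge D$. The $i$-blocks of $X$ have diameter at most $i$ and are at distance more than $i$ from each other. Hence the families $\{U\times B:U\in\U_j,\ B\in\PP_i\}$, $0\le j\le r$, form a cover of the same kind for $\IZ^r\times X$. Thus $\asdim(G)=r_0(G)$, and likewise for $H$.
\end{proof}

\end{document}
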